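\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}
\begin{document}
\title{A short proof that classes of knot groups are unrecognizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns seven classes of groups that come from embeddings in
codimension~2. A group lies in $\cK_n$ if it is the fundamental group of
the complement of an $n$-sphere in $S^{n+2}$. It lies in $\cS$ if it is
the fundamental group of the complement of a closed, connected, orientable
surface in $S^4$, and in $\cM$ if the same holds with some 1-connected
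4-manifold in place of $S^4$. With $\cG$ the class of all finitely
presented groups, there is a well-known chain
\begin{equation}\label{chain}
\{\Z\}=\cK_0\subsetneq\cK_1\subsetneq\cK_2\subsetneq\cK_3
\subsetneq\cS\subsetneq\cM\subsetneq\cG .
\end{equation}
Our purpose is to give a short proof of the main theorem of \cite{GGS}.

\begin{thm}[Gonz\'alez-Acu\~na, Gordon and Simon]\label{main}
Let $\cA$ be one of $\cK_3,\cS,\cM,\cG$, and let $\cB$ be any class
preceding $\cA$ in \eqref{chain}. No algorithm decides, from a finite
presentation of a group in $\cA$, whether that group belongs to $\cB$.
\end{thm}

The cases $(\cA,\cB)=(\cG,\cK_0)$ and $(\cG,\cK_1)$ follow from the
Adian--Rabin theorem \cite{Ra}, and $(\cG,\cK_3)$ is due to Gordon
\cite{Go}. In \cite{GGS} the theorem is reduced to four pairs of adjacent
classes, and each pair has its own construction. For $(\cK_3,\cK_2)$ this
is a tower of HNN extensions and amalgams, analysed through duality in an
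infinite cyclic cover. For $(\cS,\cK_3)$ it is a central extension of a
group built from $A_5$, analysed through a further iterated amalgam. The
pairs $(\cM,\cS)$ and $(\cG,\cM)$ use two more constructions, and the last
has its own encoding of the word problem.

We keep the reduction, but encode the word problem only once and treat the
first three pairs by a single construction. For a group $R$ and $g\in R$
put
\begin{equation}\label{Gamma}
\Gamma(R,g)=\gen{R,\,t\ :\ [t^2,R]=1,\ [t,g]=1}.
\end{equation}
To a word $w$ in a fixed group with unsolvable word problem we attach a
perfect group $P_w$, and from it we derive a group $Q_w$ with two marked
elements $b,c$. Both groups are trivial if $w=1$, so the four groups below
are then infinite cyclic. If $w\neq1$, then $b$ has infinite order, $c$ has
order~3, and
\begin{align*}
\Gamma(Q_w,c)&\in\cK_3-\cK_2, & \Gamma(Q_w,b)&\in\cS-\cK_3,\\
\Gamma(P_w,1)&\in\cM-\cS, & P_w*\Z&\in\cG-\cM .
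\end{align*}
The reason for the first line is that $\Gamma(Q_w,g)$ has second homology
$\gen g/\gen{g^2}$, whereas the second homology of its subgroup of index~2
maps onto all of $\gen g$.

Besides textbook facts about amalgams, central extensions and homology, we
quote four results, all of which are also used in \cite{GGS}: the
characterizations of $\cK_3$ and $\cS$ by Kervaire and Simon, the existence
of a torsion-free finitely presented group with unsolvable word problem,
and, for the pair $(\cG,\cM)$ only, Klyachko's theorem.

Several of the ideas are borrowed. The group $P_w$ is a variant of Rabin's
construction in the style of Gordon \cite{Go} and Miller
\cite[Lemma~3.6]{Mi}. Killing $H_2$ in such a family by a universal
central extension is S.~P.~Novikov's device (see \cite{VKF}). The use of
Euler characteristics of finite covers to exclude 2-knot groups is due to
Hausmann and Weinberger \cite{HW}. From \cite{GGS} we take the rank count
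that shows $H_2(P_w)\ne0$, the plan of excluding a group from $\cS$ by
examining centralizers, and the application of Klyachko's theorem. The
contribution here is the use of \eqref{Gamma}.

Section~2 collects what we need about the classes, and Section~3 constructs
$P_w$ and $Q_w$. Section~4 deals with the first three pairs. Section~5
deals with the last pair and completes the proof.

\section{Characterizations of the classes}

Embeddings are smooth, or PL and locally flat, and homology has integer
coefficients. A {\em normal generator\/} of a group is an element whose
conjugates generate the group.

Commuting elements $u,v\in G$ define a homomorphism $\Z^2\to G$. The image
in $H_2(G)$ of the standard generator of $H_2(\Z^2)$ is the {\em Pontrjagin
product\/} $u\wedge v$. It is natural under homomorphisms and bilinear on
each abelian subgroup. It vanishes when $u$ and $v$ lie in a common cyclic
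subgroup, since cyclic groups have $H_2=0$.

\begin{thm}[Kervaire \cite{Ke1}]\label{kervaire}
A finitely presented group $G$ lies in $\cK_3$ if and only if it has a
normal generator, $H_1(G)\cong\Z$ and $H_2(G)=0$.
\end{thm}

\begin{thm}[Simon \cite{Si}; see also {\cite[Corollary~4]{Ku}}]\label{simon}
A finitely presented group $G$ lies in $\cS$ if and only if
$H_1(G)\cong\Z$ and $G$ has a normal generator $u$ such that every element
of $H_2(G)$ has the form $u\wedge v$, with $v$ commuting with $u$.
\end{thm}

The class $\cM$ consists of the finitely presented groups that have a
normal generator. Indeed, a meridian of the surface is a normal generator.
Conversely, realize $G$ as the fundamental group of a closed orientable
4-manifold and do surgery on a circle representing a normal generator. The
result is 1-connected and contains a 2-sphere whose complement has
group~$G$.

For $\cK_2$ a necessary condition will suffice (compare \cite{HW}).

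\begin{lem}\label{twoknot}
Let $G\in\cK_2$, and let $G^+$ be a subgroup of index $2$ with
$H_1(G^+)\cong\Z$. Then $H_2(G^+)=0$.
\end{lem}

\begin{proof}
Replace a tubular neighborhood $S^2\times D^2$ of the knot by
$D^3\times S^1$. This gives a closed orientable 4-manifold with fundamental
group $G$ and Euler characteristic $0$. Let $N$ be the double cover
corresponding to $G^+$. By Poincar\'e duality the Betti numbers of $N$ in
degrees $0,1,3,4$ all equal $1$, so $H_2(N)$ has rank $\chi(N)=0$. Its
torsion subgroup is that of $H^3(N)\cong H_1(N)\cong\Z$. Hence $H_2(N)=0$.
By Hopf's theorem $H_2(G^+)$ is a quotient of $H_2(N)$.
\end{proof}

\section{Two families of perfect groups}

Fix a finitely presented torsion-free group $U$ with unsolvable word
problem. Boone's group \cite{Bo} is an example, being obtained from a free
group by successive HNN extensions (see \cite[Chapter~12]{Ro}). Let
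$x_1,\dots,x_m$ be the generators of $U$. After deleting any trivial ones,
once and for all, we may assume that each $x_i\neq1$. From now on $w$ is a
word in the $x_i$, and ``$w=1$'' means that $w$ is trivial in $U$.

\begin{lem}\label{free}
Let $A$ and $B$ be torsion-free groups. For $1\le j\le k$ let $g_j,h_j$ be
non-trivial elements of $A*B$, one lying in $A$ and the other in $B$. If
the $g_j$ are distinct, then the elements $g_j^{-1}h_jg_j$ are a basis of a
free subgroup.
\end{lem}

\begin{proof}
A non-empty reduced word in these elements has the form
$$g_{j_1}^{-1}\,h_{j_1}^{e_1}\,(g_{j_1}g_{j_2}^{-1})\,h_{j_2}^{e_2}\,
(g_{j_2}g_{j_3}^{-1})\cdots h_{j_r}^{e_r}\,g_{j_r},$$
with non-zero exponents and consecutive indices distinct. The powers of the
$h_j$ are non-trivial. Each bracket is either one non-trivial syllable or
two syllables from different factors. In both cases the syllables of the
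whole word alternate between $A$ and $B$, so the word is non-trivial.
\end{proof}

\begin{prop}\label{P}
From $w$ one can compute a finite presentation of a group $P_w$, whose
generators include the $x_i$, such that
\begin{itemize}
\item[(1)] $P_w$ is perfect and $w^2$ is a normal generator of it;
\item[(2)] if $w=1$ then $P_w$ is trivial;
\item[(3)] if $w\ne1$ then $P_w$ is torsion-free, $U$ embeds in $P_w$, and
$H_2(P_w)\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
Write $x_{m+1}=w$ and $x_{m+2}=w^2$. Obtain $P_w$ from $U$ by adding
generators $a,y,z$ and the $m+4$ relations
\begin{align*}
a^{-i}x_ia^{i}&=z^{-i}yz^{i}\qquad(1\le i\le m+2),\\
w^{-1}aw&=zyz^{-1},\\
awa^{-1}&=y^{-1}zy .
\end{align*}
These make all of $x_1,\dots,x_m,a,y,z,w,w^2$ conjugate to one another. So
$w^2$ is a normal generator, and $H_1(P_w)$ is generated by an element
equal to twice itself. This proves (1) and (2).

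Suppose $w\ne1$. Then $x_1,\dots,x_{m+2}$ are non-trivial in $U$. By
Lemma~\ref{free}, the left sides of the relations are a basis of a free
subgroup of $U*\gen a$, and the right sides are a basis of a free subgroup
of $\gen y*\gen z$. Therefore
$$P_w=(U*\gen a)*_E(\gen y*\gen z),$$
with $E$ free of rank $m+4$. Thus $P_w$ contains $U$, and it is
torsion-free because both factors are. In the Mayer--Vietoris sequence
$$H_2(P_w)\longrightarrow H_1(E)=\Z^{m+4}\longrightarrow H_1(U)\oplus\Z^3$$
the last group is generated by $m+3$ elements. So the second map is not
injective, and $H_2(P_w)\ne0$.
\end{proof}

Recall that a perfect group $P$ has a universal central extension
$\widetilde P\to P$, with kernel $H_2(P)$, and that
$H_1(\widetilde P)=H_2(\widetilde P)=0$ \cite{Ke2}. A finite presentation
of $P$ yields one of $\widetilde P$, on the same generators, as follows
\cite[Proposition~3.5 and Corollary~3.6]{Br}. For each generator $x$,
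search for a product of commutators $x'$ that equals $x$ in $P$. The
relations of $\widetilde P$ are $x=x'$ and $[x,r]=1$, for all generators
$x$ and relators $r$ of $P$.

\begin{prop}\label{Q}
From $w$ one can compute a finite presentation of a group $Q_w$, and words
$b,c$ in its generators, such that
\begin{itemize}
\item[(1)] $H_1(Q_w)=H_2(Q_w)=0$ and $b^2$ is a normal generator of $Q_w$;
\item[(2)] if $w=1$ then $Q_w$ is trivial;
\item[(3)] if $w\ne1$ then $b$ has infinite order and $c$ has order $3$.
\end{itemize}
\end{prop}

\begin{proof}
Let $b$ be the word $w$, read in $\widetilde P_w$, and set
$$Q_w=\gen{\widetilde P_w,\,c\ :\ c^3=1,\ b^{-1}cb=c^{-1}}.$$
By Proposition~\ref{P}(1), the quotient of $\widetilde P_w$ by the normal
closure of $b^2$ is an image of the central subgroup $H_2(P_w)$. It is
abelian and perfect, hence trivial. Killing $\widetilde P_w$ in $Q_w$ also
kills $c$, so $b^2$ is a normal generator of $Q_w$. If $w=1$ then
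$\widetilde P_w$, and hence $Q_w$, is trivial.

If $w\neq1$ then $b$ has infinite order in $\widetilde P_w$, by
Proposition~\ref{P}(3). So $Q_w=\widetilde P_w*_{\gen b}T$, where
$T=\Z/3\rtimes\gen b$ and $b$ inverts the generator $c$ of $\Z/3$. This
gives (3). Since $b-1$ acts invertibly on $\Z/3$, the Wang sequence shows
that $H_2(T)=0$ and that $H_1(\gen b)\to H_1(T)$ is an isomorphism. The
Mayer--Vietoris sequence now gives $H_1(Q_w)=H_2(Q_w)=0$.
\end{proof}

\section{One construction for three recognition problems}

A finite presentation of $R$ and a word $g$ give a finite presentation of
the group $\Gamma(R,g)$ of \eqref{Gamma}, since it is enough to make $t^2$
commute with the generators of $R$. If $R$ is trivial then
$\Gamma(R,g)\cong\Z$.

\begin{lem}\label{key}
Let $R$ be a perfect group with a normal generator of the form $b^2$. Let
$g\in R$, $C=\gen g$ and $\Gamma=\Gamma(R,g)$. Then
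\begin{itemize}
\item[(1)] $H_1(\Gamma)\cong\Z$, and $tb$ is a normal generator of
$\Gamma$;
\item[(2)] if $H_2(R)=0$, then $H_2(\Gamma)$ is generated by $t\wedge g$
and is isomorphic to $\gen g/\gen{g^2}$;
\item[(3)] $\Gamma$ has a subgroup $\Gamma^+$ of index $2$ such that
$H_1(\Gamma^+)\cong\Z$ and $H_2(\Gamma^+)$ maps onto $C$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The first statement holds because $R$ is perfect. Setting $t=b^{-1}$
gives a quotient of $R$ in which the normal generator $b^2$ is central.
This quotient is cyclic and perfect, hence trivial.

(2) The presentation \eqref{Gamma} exhibits $\Gamma$ as the amalgam
$$(R\times\gen{t^2})*_{C\times\gen{t^2}}(C\times\gen t).$$
The map $H_1(C\times\gen{t^2})\to H_1(C\times\gen t)$ is injective, and
$H_2(R\times\gen{t^2})=0$ by the K\"unneth formula. So the Mayer--Vietoris
sequence identifies $H_2(\Gamma)$ with the cokernel of
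$$H_2(C\times\gen{t^2})\longrightarrow H_2(C\times\gen t).$$
Both groups are isomorphic to $C$, with generators $t^2\wedge g$ and
$t\wedge g$ respectively, and the first generator maps to twice the second.

(3) Let $D=R*_CR$ be the double of $R$ along $C$, and form $D\rtimes\gen t$,
where $t$ has infinite order and acts by interchanging the two copies of
$R$. Eliminating the second copy $t^{-1}Rt$ from the presentation of this
group leaves \eqref{Gamma}. Hence $\Gamma\cong D\rtimes\gen t$, and
$\Gamma^+=D\times\gen{t^2}$ has index~2. As $D$ is perfect,
$H_1(\Gamma^+)\cong\Z$ and $H_2(\Gamma^+)\cong H_2(D)$. The
Mayer--Vietoris sequence
$H_2(D)\to H_1(C)\to H_1(R)\oplus H_1(R)=0$ finishes the proof.
\end{proof}

By Propositions~\ref{P} and~\ref{Q}, the lemma applies to $R=Q_w$, and
also to $R=P_w$ with $w$ in the role of $b$.

\begin{thm}\label{one}
If $w\ne1$ then $\Gamma(Q_w,c)\in\cK_3-\cK_2$.
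\end{thm}

\begin{proof}
Since $c$ has order 3, Lemma~\ref{key}(2) gives $H_2=0$. So the group lies
in $\cK_3$, by Lemma~\ref{key}(1) and Theorem~\ref{kervaire}. By
Lemma~\ref{key}(3) it has a subgroup of index 2 with $H_1\cong\Z$ and
$H_2\neq0$, so Lemma~\ref{twoknot} excludes it from $\cK_2$.
\end{proof}

\begin{thm}\label{two}
If $w\ne1$ then $\Gamma(Q_w,b)\in\cS-\cK_3$.
\end{thm}

\begin{proof}
Since $b$ has infinite order, Lemma~\ref{key}(2) gives $H_2\cong\Z/2$, so
the group is not in $\cK_3$. The normal generator $tb$ commutes with $b$,
and $tb\wedge b=t\wedge b$ is the non-zero element of $H_2$. So the group
lies in $\cS$, by Lemma~\ref{key}(1) and Theorem~\ref{simon}.
\end{proof}

\begin{thm}\label{three}
If $w\ne1$ then $\Gamma(P_w,1)\in\cM-\cS$.
\end{thm}

\begin{proof}
The group $\Gamma=\Gamma(P_w,1)$ lies in $\cM$ by Lemma~\ref{key}(1).
Killing first $t^2$ and then $t$ gives epimorphisms
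$$\Gamma\longrightarrow P_w*\Z/2\longrightarrow P_w .$$
Their composite $\rho$ is a retraction, so $\rho_*$ maps $H_2(\Gamma)$ onto
$H_2(P_w)\ne0$.

Let $u$ be any normal generator of $\Gamma$, and let $v$ commute with $u$.
Two commuting elements of a free product lie in one conjugate of a factor,
or else in one cyclic subgroup \cite[Section~4.1]{MKS}. The image of $u$
normally generates $P_w*\Z/2$, so it lies in no conjugate of $P_w$. The
images of $u$ and $v$ therefore lie in a cyclic subgroup, and
$\rho_*(u\wedge v)=0$. Thus the classes $u\wedge v$ do not exhaust
$H_2(\Gamma)$, and $\Gamma\notin\cS$ by Theorem~\ref{simon}.
\end{proof}

\section{Groups of weight 1, and the end of the proof}

For the last pair we argue as in \cite[Section~4]{GGS}. No new auxiliary
group is needed, because $P_w$ is already torsion-free.

\begin{thm}[Klyachko \cite{Kl}]\label{klyachko}
Let $P$ be a torsion-free group, and let $u\in P*\gen t$ have exponent sum
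$\pm1$ in $t$. Then $P$ injects into the quotient of $P*\gen t$ by the
normal closure of $u$.
\end{thm}

\begin{thm}\label{four}
If $w\ne1$ then $P_w*\Z\in\cG-\cM$.
\end{thm}

\begin{proof}
A normal generator of $P_w*\gen t$ would have exponent sum $\pm1$ in $t$.
Since $P_w$ is torsion-free and non-trivial, this contradicts
Theorem~\ref{klyachko}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
According as $\cA$ is $\cK_3$, $\cS$, $\cM$ or $\cG$, let $G_w$ be
$$\Gamma(Q_w,c),\qquad\Gamma(Q_w,b),\qquad\Gamma(P_w,1)
\qquad\text{or}\qquad P_w*\Z .$$
A finite presentation of $G_w$ can be computed from $w$. If $w=1$ then
$G_w\cong\Z$, which belongs to both $\cB$ and $\cA$. If $w\ne1$ then, by
Theorems~\ref{one}, \ref{two}, \ref{three} and~\ref{four}, $G_w$ belongs to
$\cA$ but not to the class immediately before $\cA$ in \eqref{chain}, and
so not to $\cB$. Thus $G_w$ always lies in $\cA$, and it lies in $\cB$
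exactly when $w=1$. An algorithm as in the theorem would therefore solve
the word problem of $U$.
\end{proof}

\subsection*{Remarks}

\begin{itemize}
\item[(1)] As in \cite{GGS}, the proof applies to every isomorphism-closed
class $\cB$ that contains $\Z$ and is contained in the class immediately
before $\cA$.
\item[(2)] A recent preprint \cite{OA} gives a proof of
Theorem~\ref{klyachko} without the hypothesis that $P$ is torsion-free.
With it, any Adian--Rabin family could replace $P_w$ in
Theorem~\ref{four}. It has no bearing on the other three pairs, and we have
not used it.
\item[(3)] It is conjectured in \cite{GGS} that Theorem~\ref{main} extends
to $\cA=\cK_2$. The argument above does not address this.
\end{itemize}

\end{document}
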